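\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\W{\Omega}
\def\om{\omega}
\def\e{\varepsilon}
\def\na{\nabla}
\def\pa{\partial}
\def\sA{\mathsf A}
\def\sE{\mathsf E}
\def\sI{\mathsf I}
\def\sL{\mathsf L}
\def\sH{\mathsf H}

\begin{document}
\title{Optimal Resolvent Estimates for the Faber-Krahn Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Allen, Kriventsov, and Neumayer proved that the Faber-Krahn deficit of a set $\W\subset\R^n$ controls the squared $L^\infty\to L^2$ distance between the Dirichlet resolvents of $\W$ and of a ball. They asked whether $L^\infty$ can be replaced by $L^p$, and whether $L^2$ can be replaced by $H^s$. We answer both questions. For all $p$ and $q$ and in every dimension, we find the optimal modulus of stability of the resolvent from $L^p$ to $L^q$, including the logarithms that appear in borderline cases. In particular, the quadratic estimate holds from $L^p$ to $L^2$ exactly when $p\ge n/2$ and $p>1$. For $s>0$, it holds from $L^p$ to $H^s$ exactly when $s<1/2$ and $p\geq n/(2-s)$, the last inequality being strict if $n=2$. As an application, we obtain quadratic stability of every eigenfunction in $H^s$ for $s<1/2$ and, if $n\ge3$, in $L^{2n/(n-2)}$.
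\end{abstract}
\maketitle

\section{Introduction}
Fix $n\ge2$ and an open bounded set $\W\subset\R^n$. Denote by $\lambda_1(\W)\le\lambda_2(\W)\le\dots$ its Dirichlet eigenvalues and by $u_{\W,k}$ corresponding eigenfunctions, normalized in $L^2$ and extended by zero. Let $B(x)$ be the unit ball with center $x$, let $B=B(0)$, and let $\om_n=|B|$. The Faber-Krahn inequality states that
\[
\delta(\W):=\lambda_1(\W)-\lambda_1(B)\ge0\qquad\text{if }|\W|=\om_n,
\]
and that only balls give equality, up to sets of zero capacity.

The stability problem asks in which sense, and at what rate, $\W$ approaches a ball as $\delta(\W)\to0$. Throughout the paper, $x_\W$ is any minimizer of $x\mapsto|\W\Delta B(x)|$. Brasco, De Philippis, and Velichkov \cite{BDV} proved the sharp bound $|\W\Delta B(x_\W)|^2\le C\delta(\W)$, and Guerra, Machado, and Ramos \cite{GMR} recently obtained it with a computable constant. Fleschler, Tolsa, and Villa \cite{FTV} proved estimates in terms of capacity.

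One can also measure the distance to a ball through the spectrum. Bucur, Lamboley, Nahon, and Prunier \cite{BLNP} found the sharp rates for $\lambda_k(\W)-\lambda_k(B)$. Allen, Kriventsov, and Neumayer showed that $\delta(\W)$ controls the squared $L^2$ distance between first eigenfunctions \cite{AKN1,AKN2}, and then between $k$th eigenfunctions \cite{AKN}. Our first result strengthens the norm. We write $H^s=H^s(\R^n)$ and $2^*=2n/(n-2)$, with $2^*=\infty$ if $n=2$.

\begin{theorem}\label{t:eig}
Fix $k\in\mathbb N$, $s\in(0,1/2)$, and a finite $q\in[1,2^*]$. There is $c=c(n,k,s,q)>0$ with the following property. If $\W$ is open and bounded with $|\W|=\om_n$, then some normalized eigenfunction $\bar u$ of $B(x_\W)$ with eigenvalue $\lambda_k(B)$ satisfies
\[
\delta(\W)\ge c\big(\|u_{\W,k}-\bar u\|_{L^q}^2+\|u_{\W,k}-\bar u\|_{H^s}^2\big).
\]
\end{theorem}

This follows from our main results, which concern the resolvent. For an open bounded set $D$, let $R_Df=u_D^f\in H^1_0(D)$ be the solution of $-\Delta u=f$ in $D$, extended by zero. The main theorem of \cite{AKN} is the estimate
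\begin{equation}\label{e:quad}
\delta(\W)\ge c\,\|R_\W-R_{B(x)}\|_{X\to Y}^2\qquad\text{for some }x=x(\W)\in\R^n,
\end{equation}
with $X=L^\infty$ and $Y=L^2$. That paper shows that \eqref{e:quad} fails for $Y=H^1$, and for $X=L^p$, $Y=L^2$ with $p<n/2$. It poses the cases $X=L^p$ and $Y=H^s$ as open problems.

We determine the optimal estimate between any two Lebesgue spaces. Call $(p,q)$ \emph{admissible} if $1<p\le\infty$, $1\le q<\infty$, and $\frac1p-\frac1q<\frac2n$. For such a pair, set
\[
\theta=\min\Big\{\frac12,\ \frac2n-\frac1p+\frac1q,\ \frac{2^*}{2q},\ \frac{2^*}{2p'}\Big\},\qquad
\sigma=\begin{cases}
1-\frac1n&\text{if }n\ge3\text{ and }(p,q)\in\{(n,2^*),(\frac{2n}{n+2},\frac n{n-1})\},\\[2pt]
\theta&\text{if }n=2\text{ and }\frac1p-\frac1q\ge\frac12,\\[2pt]
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{t:main}
Let $(p,q)$ be admissible. There are $C,c>0$, depending only on $n,p,q$, such that every open bounded set $\W$ with $|\W|=\om_n$ satisfies
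\begin{equation}\label{e:main}
\|R_\W-R_{B(x_\W)}\|_{L^p\to L^q}\le C\,\delta(\W)^\theta\log^\sigma\big(2+1/\delta(\W)\big),
\end{equation}
where the right-hand side is zero if $\delta(\W)=0$. Conversely, for every small $t>0$ there is such a set with $\delta(\W)\le t$ and
\[
\inf_{x\in\R^n}\|R_\W-R_{B(x)}\|_{L^p\to L^q}\ge c\,t^\theta\log^\sigma(1/t).
\]
If $(p,q)\in[1,\infty]^2$ is not admissible, this infimum need not tend to zero with $\delta(\W)$.
\end{theorem}

\begin{corollary}\label{c:quad}
Estimate \eqref{e:quad} holds with $X=L^p$ and $Y=L^q$ if and only if
\begin{align*}
&p\ge\tfrac{2n}{n+2},\quad q\le\tfrac{2n}{n-2},\quad\tfrac1p-\tfrac1q\le\tfrac2n-\tfrac12,\quad(p,q)\ne(n,\tfrac{2n}{n-2}),(\tfrac{2n}{n+2},\tfrac n{n-1})&&\text{when }n\ge3,\\
&p>1,\quad q<\infty,\quad\tfrac1p-\tfrac1q<\tfrac12&&\text{when }n=2.
\end{align*}
In particular, it holds from $L^p$ to $L^2$ if and only if $p\ge n/2$ and $p>1$.
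\end{corollary}

The question about Sobolev norms also has a complete answer.

\begin{theorem}\label{t:Hs}
Let $s>0$ and $1\le p\le\infty$. Estimate \eqref{e:quad} holds with $X=L^p$ and $Y=H^s$ if and only if $s<1/2$ and $p\ge n/(2-s)$, where the last inequality must be strict when $n=2$. In that case one may take $x=x_\W$.
\end{theorem}

The upper bounds in Theorems~\ref{t:main} and~\ref{t:Hs} use the deficit and the center only through \eqref{e:stand} below. They therefore hold with the Saint-Venant deficit in place of $\delta(\W)$. By \cite[Lemma 3.1]{AKN}, they also hold with the truncated barycenter of \cite{AKN} in place of $x_\W$. Our constants depend on those of \cite{BDV} and are not explicit.

\subsection*{Discussion of the Proofs}
The proof in \cite{AKN} applies a selection principle to a functional containing the resolvent, and this requires a new free boundary theory. We argue directly from the results of \cite{BDV}. Let $w_D=R_D1$ be the torsion function and $T(D)=\int w_D$ the torsional rigidity. Put $K=n+5$, and fix $\bar w\in C_c^\infty(\R^n)$ with $\bar w=(1-|x|^2)/2n$ on $B_K$. All of our upper bounds are derived from the following energy estimate.

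\begin{theorem}\label{t:energy}
There are dimensional constants $\delta_0,C>0$ such that the following holds. Let $\W$ be open and bounded with $|\W|=\om_n$, $x_\W=0$, and $\delta(\W)\le\delta\le\delta_0$. Then $|\W\setminus B_K|\le C\delta$, and both $D=\W\cap B$ and $D=\W\cup B$ satisfy
\[
\int_D|\na(w_D-\bar w)|^2\le C\delta,\qquad|T(D)-T(B)|\le C\sqrt\delta.
\]
\end{theorem}

Its proof rests on the classical identity relating torsional rigidity, the moment of inertia, and the harmonic function $w_D-\bar w$; see \cite{DW}. The same harmonic function is central to the stability theory of Serrin's problem \cite{MP}.

Theorem~\ref{t:energy} implies that $\W$ has the structure of a nearly spherical set, with $H^{1/2}$ data of size $\sqrt\delta$, up to two errors. These are an outer set of volume $O(\delta)$ and a set of holes whose removal costs $O(\delta)$ in torsional rigidity. We split $R_\W-R_B$ accordingly into four positive operators. Two of them are bounded pointwise by Poisson integrals, as in the linearized problem. The other two scale like the resolvent of a set of volume $\delta$. The idea of comparing $\W$ and $B$ through $\W\cap B$ appears in \cite[Section 3]{BLNP}.

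\subsection*{Organization of the Paper}
Section~\ref{s:prelim} collects preliminary facts. Sections~\ref{s:geom}--\ref{s:proofs} prove the main theorems assuming Theorem~\ref{t:energy}: section~\ref{s:geom} describes the geometry of $\W$, section~\ref{s:ops} estimates the four operators, and section~\ref{s:proofs} completes the proofs and gives the examples. Theorem~\ref{t:energy} is proven in section~\ref{s:energy}.

\section{Preliminaries}\label{s:prelim}
Constants $C,c$ depend only on $n$ and on the exponents under discussion. We write $\|\cdot\|_p$ and $\|\cdot\|_{p\to q}$ for Lebesgue and operator norms, and set
\[
d(x)=\big|1-|x|\big|,\qquad\bar d=\min\{d,1\},\qquad p^\#=\frac{(n-1)p}{n-p}\quad(1<p<n),
\]
with $2^\#=\infty$ if $n=2$. For small $\delta>0$ we use the length scale
\[
\rho=\delta^{1/n}\quad\text{if }n\ge3,\qquad\rho=\sqrt{\delta\log(1/\delta)}\quad\text{if }n=2.
\]
In both cases $\delta\le\rho^n$.

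\subsection{Basic facts about the resolvent and the torsional rigidity}
The operator $R_D$ is symmetric, preserves positivity, and increases with $D$. Talenti's comparison theorem \cite{Tal} gives
\begin{equation}\label{e:triv}
\|R_D\|_{p\to q}\le C\qquad\text{if }|D|\le2\om_n\text{ and }\tfrac1p-\tfrac1q<\tfrac2n.
\end{equation}
Let $f\ge0$ be bounded. Then $-\Delta u_D^f\le f$ in $\R^n$, so for $p>n/2$,
\begin{equation}\label{e:mv}
u_D^f(x)\le\fint_{B_r(x)}u_D^f+Cr^{2-n/p}\|f\|_p\qquad(x\in D).
\end{equation}
Moreover, $u_D^f$ tends to zero at quasi-every point of $\pa D$. We use the maximum principle in the following form: a subharmonic function in $D$ that is bounded above, and has nonpositive upper limit at quasi-every boundary point, is nonpositive. See \cite{AG,HP} for these facts and for quasi-continuous representatives.

We have $T(D)=\max\{\int2v-|\na v|^2:v\in H_0^1(D)\}$ and $w_B=(1-|x|^2)_+/2n$, so $w_B$ is comparable to $d$ in $B$. The Saint-Venant inequality reads $T(D)\le(|D|/\om_n)^{1+2/n}T(B)$. For $|\W|=\om_n$, the Kohler-Jobin inequality and the Main Theorem of \cite{BDV} give
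\begin{equation}\label{e:BDV}
T(B)-T(\W)\le C\delta(\W),\qquad|\W\Delta B(x_\W)|^2\le C\big(T(B)-T(\W)\big);
\end{equation}
see \cite[Section 2]{BDV}. We also need the following finer result.

\begin{theorem}[{\cite[Theorem 4.3]{BDV}}]\label{t:BDV}
For each $r\ge2$ there are $\e,C>0$, depending on $n$ and $r$, with the following property. Let $D\subset B_r$ be open, with $|D|=\om_n$ and barycenter $y$. If
\[
\mathcal A(D):=\int_{D\Delta B(y)}\big|1-|x-y|\big|\,dx\le\e,
\]
then $\mathcal A(D)\le C(T(B)-T(D))$.
\end{theorem}

\subsection{Poisson integrals and the Green function of the ball}
For $x\notin\pa B$ and $\xi\in\pa B$, let $P(x,\xi)=|1-|x|^2|/(n\om_n|x-\xi|^n)$. Then $P\psi(x)=\int_{\pa B}P(x,\xi)\psi(\xi)$ is the harmonic extension of $\psi$ to both sides of the sphere, and $P1\le1$. Its adjoint is $P^*f(\xi)=\int P(y,\xi)f(y)\,dy$. The nontangential maximal function
\[
N\psi(\xi)=\sup\{|P\psi(x)|:|x-\xi|\le2d(x)\}
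\]
satisfies $\|N\psi\|_r\le C\|\psi\|_r$ for $r>1$. The case $\beta=0$ of the next lemma is well known; compare \cite{HWY}.

\begin{lemma}\label{l:P}
Let $|D|\le2\om_n$, $1<r<\infty$, $0\le\beta<1$, and $q=(n-\beta)r/(n-1)$. Then $\int_D\bar d^{-\beta}|P\psi|^q\le C\|\psi\|_r^q$. Moreover, $\|P^*f\|_{p^\#}\le C\|f\|_p$ if $1<p<n$ and $f$ vanishes outside $D$.
\end{lemma}
\begin{proof}
Let $\|\psi\|_r=1$. Then $|P\psi|\le C$ where $d\ge1/2$. Elsewhere, $|P\psi(x)|\le\min\{N\psi(x/|x|),Cd^{-(n-1)/r}\}$. Since
\[
\int_0^\infty y^{-\beta}\min\{M,y^{-(n-1)/r}\}^q\,dy=CM^r,
\]
polar coordinates give the first claim. The second is the dual of the case $\beta=0$.
\end{proof}

\begin{lemma}\label{l:harm}
Let $v$ be harmonic in $B$ with $\|v\|_{H^1(B)}^2\le C\delta$, and let $\psi$ be its trace. Then $\|\psi\|_t\le C\sqrt\delta$ for finite $t\le2^\#$. There is also a constant $C_1$ such that
\[
|v|\le C_1\rho\quad\text{on }\overline{B_{1-\rho}},\qquad\int_{\{|\psi|>2C_1\rho\}}|\psi|\le C\delta.
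\]
\end{lemma}
\begin{proof}
The first claim is the trace embedding. If $n\ge3$, the mean value property and the Sobolev inequality give $|v|\le C\sqrt\delta\,d^{1-n/2}$. If $n=2$, applying Cauchy-Schwarz to the Fourier series of $v$ gives $|v|^2\le C\delta\log(2/d)$. This proves the second claim.

Put $\eta(\xi)=|\psi(\xi)-v((1-\rho)\xi)|$. Integration along rays gives $\int\eta^2\le C\rho\delta$. Where $|\psi|>2C_1\rho$ we have $|\psi|\le2\eta\le2\eta^2/(C_1\rho)$, and the last claim follows.
\end{proof}

For $f\ge0$ vanishing outside a set of measure $2\om_n$, define
\[
[f]=\|f\|_n+\sup_x\int|x-y|^{1-n}f(y)\,dy.
\]
Then $\|P^*f\|_\infty\le C[f]$ and $[\chi_A]\le C|A|^{1/n}$. Also $[f]\le C\|f\|_p$ if $p>n$.

\begin{lemma}\label{l:ball}
For such $f$ we have $u_B^f\le C[f]\,d$ in $B$. If $n/2<p<n$, then $u_B^f\le C\|f\|_p\,d^{2-n/p}$, and there is $F\ge0$ on $\pa B$ with $\|F\|_{p^\#}\le C\|f\|_p$ such that
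\[
u_B^f(x)\le Cd(x)F(\xi)\qquad\text{whenever }x\in B,\ |x-\xi|\le2d(x).
\]
\end{lemma}
\begin{proof}
The Green function of $B$ satisfies
\[
G(x,y)\le Cd(x)d(y)|x-y|^{-n},\qquad G(x,y)\le C_\e\,d(x)^\e|x-y|^{2-n-\e}\quad(0<\e\le1).
\]
The choice $\e=1$ gives the first claim. The second follows from the $W^{2,p}$ estimate and Morrey's embedding.

For the third, let $|x-\xi|\le2d(x)$ and $Q_x=B_{d(x)/2}(x)$. If $y\notin Q_x$, then $|y-\xi|\le5|x-y|$, so $G(x,y)\le Cd(x)P(y,\xi)$. H\"older's inequality with $\e<2-n/p$ gives $\int_{Q_x}Gf\le Cd(x)^{2-n/p}\|f\|_{L^p(Q_x)}$. We may therefore take $F=P^*(f\chi_B)+F_0$, where $F_0(\xi)$ is the supremum of $d(x)^{1-n/p}\|f\|_{L^p(Q_x)}$ over these $x$. Since $(n/p-1)p^\#=n-1$,
\[
F_0(\xi)^{p^\#}\le C\|f\|_p^{p^\#-p}\int_{\{y\in B:\,|y-\xi|\le5d(y)\}}d(y)^{1-n}f(y)^p\,dy.
\]
Integrating in $\xi$ gives $\|F_0\|_{p^\#}\le C\|f\|_p$. Lemma~\ref{l:P} bounds the other term.
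\end{proof}

\subsection{Fractional Sobolev norms}
The following lemma converts pointwise bounds into $H^s$ bounds.

\begin{lemma}\label{l:frac}
Let $0<s<1/2$ and $z\ge0$.
\begin{enumerate}
\item If $z\in H^1_{loc}(\R^n\setminus\pa B)$ has bounded support and is subharmonic off $\pa B$, then $\|z\|_{H^s}^2\le C\int\bar d^{-2s}z^2$.
\item If $z\in H^1_0(B)$ is superharmonic in $B$ and $z\le\tilde z$ in $B$, then $\|z\|_{H^s}\le C\|\tilde z\|_{H^s(B)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Caccioppoli's inequality with the cutoff $(\bar d^{1-s}-\e)_+$ and let $\e\to0$. This gives $\int\bar d^{2-2s}|\na z|^2\le4\int\bar d^{-2s}z^2$. In the Gagliardo seminorm, pairs with $|x-y|<\bar d(x)/2$ contribute at most $C\int\bar d^{2-2s}|\na z|^2$. The other pairs have $|x-y|\ge\max\{\bar d(x),\bar d(y)\}/3$, and contribute at most $C\int\bar d^{-2s}z^2$.

(2) Let $A$ be the Dirichlet Laplacian of $B$. As $s<1/2$, the norm $\|A^{s/2}v\|_2$ is equivalent both to $\|v\|_{H^s(B)}$ and to the $H^s$ norm of the zero extension of $v$ \cite[Chapter 1, \S11]{LM}. We have $A^sz=A^{s-1}(-\Delta z)\ge0$, because $A^{s-1}$ is a positive average of the heat semigroup. Hence
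\[
\|A^{s/2}z\|_2^2=\int z\,A^sz\le\int\tilde z\,A^sz\le\|A^{s/2}\tilde z\|_2\|A^{s/2}z\|_2.\qedhere
\]
\end{proof}

\section{The Geometry of Sets with Small Deficit}\label{s:geom}
In this section and the next, $\W$ is as in Theorem~\ref{t:energy}, and $\delta>0$ is smaller than a dimensional constant. By \eqref{e:BDV},
\begin{equation}\label{e:stand}
T(B)-T(\W)\le C\delta,\qquad|\W\Delta B|\le C\sqrt\delta.
\end{equation}
We write
\[
U=\W\cup B,\qquad V=\W\cap B,\qquad W=\W\setminus\overline B.
\]

\subsection{The part outside the ball}
Let $\psi\ge0$ be the trace of $w_U$ on $\pa B$. The function $w_U-w_B$ is nonnegative, and it is harmonic in $B$. By Theorem~\ref{t:energy}, its integral is at most $C\sqrt\delta$ and its Dirichlet energy in $B$ is at most $C\delta$. Hence Lemma~\ref{l:harm} applies to $\psi$.

\begin{lemma}\label{l:out}
We have
\begin{equation}\label{e:graph}
\big|\{x\in W:d(x)>2n\psi(x/|x|)\}\big|\le C\delta.
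\end{equation}
There is a dimensional constant $M$ such that $|W\cap B_{M\rho}(x)|\le\frac14|B_{M\rho}|$ for all $x$. Finally, $\psi\le C\rho$, and for bounded $f\ge0$ and $n/2<p<n$,
\begin{equation}\label{e:supout}
\sup_Wu_U^f\le C\rho^{2-n/p}\|f\|_p.
\end{equation}
\end{lemma}
\begin{proof}
For almost every $\xi\in\pa B$, the function $g(r)=w_U(r\xi)$ is absolutely continuous on $[1,\infty)$, equals $\psi(\xi)$ at $r=1$, and vanishes on $(1,\infty)\setminus I$, where $I=\{r>1:r\xi\in W\}$. Put $\kappa(r)=\min\{r,K\}/n$ and $e(\xi)=\int_I|g'+\kappa|^2\,dr$. Theorem~\ref{t:energy} gives $\int_{\pa B}e\le C\delta$.

Let $1+y=\inf((1,\infty)\setminus I)$, so that $g(1+y)=0$. Then
\[
\frac yn\le\int_1^{1+y}\kappa=\psi(\xi)+\int_1^{1+y}(g'+\kappa)\le\psi(\xi)+\sqrt{y\,e(\xi)},
\]
so $y\le2n\psi+n^2e$. The set $I'=I\cap(1+y,\infty)$ satisfies $\int_{I'}g'=0$. The same computation gives $|I'|/n\le\sqrt{|I'|e}$, that is, $|I'|\le n^2e$. Thus $|I\cap(1+2n\psi,\infty)|\le2n^2e$. Integrating in $\xi$ and using $|W\setminus B_K|\le C\delta$ proves \eqref{e:graph}.

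By \eqref{e:graph} and the last claim of Lemma~\ref{l:harm}, $|W\cap\{d>C\rho\}|\le C\delta$. So $|W\cap B_r(x)|\le C\rho r^{n-1}+C\rho^n$, which gives the density bound for $r=M\rho$ with $M$ large.

Let $m=\sup_Wu_U^f$. By the maximum principle, $u_U^f\le u_B^f+m$ in $B$. If $x\in W$, at least half of $B_{M\rho}(x)$ lies outside $B$, so at least a quarter lies outside $U$. Therefore \eqref{e:mv} gives
\[
m\le\tfrac34m+\sup_{\{d<M\rho\}}u_B^f+C\rho^{2-n/p}\|f\|_p.
\]
Lemma~\ref{l:ball} now yields \eqref{e:supout}. Taking instead $f=1$ and $p=\infty$ gives $\psi\le m\le C\rho$.
\end{proof}

\subsection{The part inside the ball}
Let $h=w_B-w_V\ge0$. Theorem~\ref{t:energy} gives $\int_V|\na h|^2\le C\delta$ and $\int h\le C\sqrt\delta$. On $B\setminus V$, however, the energy of $h$ can be of order $\sqrt\delta$. We remove this contribution with a dyadic truncation in the style of Maz'ya \cite{Maz}, performed on shrinking balls.

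\begin{lemma}\label{l:maj}
There is $v\in H^1(B)$ with $h\le v$ and $\|v\|_{H^1(B)}^2\le C\delta$.
\end{lemma}
\begin{proof}
For $t=2^{-j}/4n$ with $j\ge0$, the set $B^t=\{w_B>t\}$ is a ball of radius at least $1/2$. On $B^t$ define $v_t=(\min\{h,t\}-t/2)_+$. Since $h=w_B>t$ almost everywhere on $B^t\setminus V$,
\[
\|v_t\|_{H^1(B^t)}^2\le\int_{V\cap\{t/2<h<t\}}|\na h|^2+t^2|\{h>t/2\}|.
\]
Extend $v_t$ to a nonnegative function in $H^1(B)$, with an extension constant independent of $t$. Let $v=4\sup_tv_t$. Then
\[
\|v\|_{H^1(B)}^2\le16\sum_t\|v_t\|_{H^1(B)}^2\le C\delta+C\|h\|_2^2.
\]
If $h(x)>0$, choose $t$ with $t<h(x)\le2t$. As $h\le w_B$, we have $x\in B^t$ and $v(x)\ge2t\ge h(x)$.

Finally, the H\"older and Sobolev inequalities give $\|h\|_2\le C\|h\|_1^{1-\mu}\|v\|_{H^1(B)}^\mu$ for some $\mu\in(0,1)$. Young's inequality lets us absorb $\|h\|_2^2$.
\end{proof}

Write $v=v_0+\zeta$, with $v_0\ge0$ harmonic and $\zeta\in H^1_0(B)$. Both have $H^1(B)$ norm at most $C\sqrt\delta$. Define the open set
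\[
V'=V\cup\{x\in B:v_0(x)>w_B(x)/2\}.
\]
We call $V'\setminus V$ the \emph{layer} and $B\setminus V'$ the \emph{holes}.

\begin{lemma}\label{l:in}
There is $\phi\ge0$ on $\pa B$, with $\phi\le\rho$ and $\|\phi\|_t\le C\sqrt\delta$ for finite $t\le2^\#$, such that
\begin{equation}\label{e:layer}
d(x)\le C\phi(\xi)\qquad\text{whenever }x\in V'\setminus V,\ |x-\xi|\le2d(x).
\end{equation}
Moreover, $h'=w_B-w_{V'}$ satisfies $\int h'=\int|\na h'|^2\le C\delta$.
\end{lemma}
\begin{proof}
On the layer, $d\le Cv_0$. By Lemma~\ref{l:harm}, this implies $d\le C\rho$ there. So we may take $\phi=\min\{\rho,N(v_0|_{\pa B})\}$.

Quasi-everywhere on $B\setminus V'$ we have $w_B=h\le w_B/2+\zeta$. Hence $z=\min\{w_B,2\zeta_+\}$ satisfies $w_B-z\in H^1_0(V')$. Since $w_{V'}$ is the orthogonal projection of $w_B$ onto $H^1_0(V')$,
\[
\int h'=\int|\na h'|^2\le\int|\na z|^2\le4\int|\na\zeta|^2+C|\{2\zeta>w_B>0\}|.
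\]
The last measure is at most $C\int_B\zeta^2/d^2$, which is at most $C\delta$ by Hardy's inequality.
\end{proof}

\section{Resolvent Estimates for the Four Operators}\label{s:ops}
Since $\W\setminus\pa B$ is the disjoint union of $V$ and $W$, we have
\begin{equation}\label{e:split}
R_\W-R_B=\sE+\sI-\sL-\sH,
\end{equation}
where the exterior, interface, layer, and hole operators are
\[
\sE=R_W,\qquad\sI=R_\W-R_{\W\setminus\pa B},\qquad\sL=R_{V'}-R_V,\qquad\sH=R_B-R_{V'}.
\]
Each is symmetric and preserves positivity. By linearity and approximation, it suffices to estimate them on bounded $f\ge0$ vanishing outside $U$. We assume this of $f$ from now on.

We record exponents by
\[
a=\frac1q,\qquad b=\frac1{p'},\qquad\gamma=2-\frac np+\frac nq=2-n+n(a+b).
\]
For a symmetric operator $\sA$, the set of $(a,b)$ at which $\|\sA\|_{p\to q}\le C\rho^\gamma$ holds is symmetric under $a\leftrightarrow b$ by duality. It is convex by the Riesz-Thorin theorem.

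\subsection{The exterior operator}
\begin{proposition}\label{p:E}
We have $\|\sE\|_{p\to q}\le C\rho^\gamma$ if $n\ge4$ and $\gamma>0$, or if $n\le3$ and $0<\gamma\le2$.
\end{proposition}
\begin{proof}
For $p>n/2$, \eqref{e:mv} and the density bound of Lemma~\ref{l:out} give
\[
\|u_W^f\|_\infty\le\tfrac14\|u_W^f\|_\infty+C\rho^{2-n/p}\|f\|_p.
\]
This proves the bound for $a=0$ and $1-2/n<b\le1$. Symmetry and convexity extend it to $0<\gamma\le2$.

Let $n\ge4$. It suffices to add the point $(a,b)=(1,1)$, that is, to show $T(W)\le C\rho^{n+2}$. Let $W_0=W\cap\{d\le2n\psi(x/|x|)\}$. Since $2^\#\le3$ and $\psi\le C\rho$,
\[
\int_{W_0}d^2\le C\int_{\pa B}\psi^3\le C\rho^{3-2^\#}\delta^{2^\#/2}=C\rho^{n+2}.
\]
Hardy's inequality along rays gives $\int_{W_0}w_W^2/d^2\le C\int|\na w_W|^2=CT(W)$. Using \eqref{e:graph} and $w_W\le C\rho^2$, we obtain
\[
T(W)=\int_{W_0}w_W+\int_{W\setminus W_0}w_W\le C\big(\rho^{n+2}\,T(W)\big)^{1/2}+C\rho^{n+2}.\qedhere
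\]
\end{proof}

\subsection{The hole operator}
Define
\[
\mathcal P=\big\{(a,b):\ 0<a,b<1-\tfrac1n,\quad\gamma>0,\quad(n-2)\gamma\le n^2\min\{a,b\}\big\}.
\]

\begin{proposition}\label{p:H}
We have $\|\sH\|_{p\to q}\le C\rho^\gamma$ on $\mathcal P$. Moreover, $\|\sH f\|_q\le C\sqrt\delta\,[f]$ for finite $q\le2^*$.
\end{proposition}
\begin{proof}
The function $\sH f$ is harmonic in $V'$ and equals $u_B^f$ on the holes. Lemma~\ref{l:ball} and the maximum principle give $\sH f\le C[f]h'$. With Lemma~\ref{l:in} and the Sobolev inequality, this proves the second claim.

For $A=\{h'>t\}$, the same pointwise bound and symmetry give
\[
t|A|\le\int_A\sH1=\int\sH\chi_A\le C|A|^{1/n}\int h'\le C|A|^{1/n}\delta.
\]
So $|\{h'>t\}|\le C(\delta/t)^{n'}$. Let $t_0=\delta^{1/n}$, and let $r\in(n',2^*]$ be finite. The last bound gives $\|\min\{h',t_0\}\|_r\le C\delta^{1/n+1/r}$. The function $(h'-t_0)_+$ vanishes outside a set of measure $C\delta$, so Sobolev's inequality bounds its $L^r$ norm by $C\delta^{1/r-1/2+1/n}\|\na h'\|_2$. Thus
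\[
\|h'\|_r\le C\delta^{1/n+1/r}.
\]

Now let $n/2<p<n$ and $\alpha=2-n/p\in(0,1)$. Then $u_B^f\le C\|f\|_pw_B^\alpha$, and $(h')^\alpha$ is superharmonic in $V'$. The maximum principle gives $\sH f\le C\|f\|_p(h')^\alpha$. Hence, if $q$ is finite and $n'<q\alpha\le2^*$,
\[
\|\sH\|_{p\to q}\le C\|h'\|_{q\alpha}^\alpha\le C\delta^{\gamma/n}\le C\rho^\gamma.
\]
These exponents fill the open triangle with vertices
\[
(0,1-\tfrac2n),\qquad(\tfrac12-\tfrac1n,1-\tfrac1n),\qquad(1-\tfrac1n,1-\tfrac1n),
\]
together with the open side joining the first two vertices if $n\ge3$. The convex hull of this set and its reflection is $\mathcal P$.
\end{proof}

\subsection{The interface and layer operators}
\begin{proposition}\label{p:IL}
Let $(\sA,\varphi)$ be either $(\sI,\psi)$ or $(\sL,\phi)$. Then $\sA f\le C[f]P\varphi$. If $n/2<p<n$, then $\sA f\le C\rho^{2-n/p}\|f\|_p$, and $\sA f\le Pg$ for some $g\ge0$ satisfying
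\begin{equation}\label{e:g}
\|g\|_r\le C\|\varphi\|_t\|f\|_p\qquad\text{whenever }\ \frac1r=\frac1t+\frac1{p^\#}\le1.
\end{equation}
Consequently, $\|\sA\|_{p\to q}\le C\rho^\gamma$ if $0<a,b<1-\frac1n$ and $0<\gamma\le\frac n2$.
\end{proposition}
\begin{proof}
\emph{Step 1: The layer.} The function $\sL f$ is harmonic in $V$, is at most $u_B^f$, and tends to zero at quasi-every point of $\pa V'$. By the maximum principle, $\sL f\le Y$ for every nonnegative harmonic function $Y$ on $B$ with $u_B^f\le Y$ on $V'\setminus V$.

Let $x\in V'\setminus V$. For $\xi$ in the cap $\{|x-\xi|\le2d(x)\}$, Lemma~\ref{l:ball} and \eqref{e:layer} give $u_B^f(x)\le C\phi(\xi)F(\xi)$. The cap has harmonic measure at least $c$ from $x$, so $u_B^f(x)\le CP(\phi F)(x)$. Thus $\sL f\le Pg$ with $g=C\phi F$, and \eqref{e:g} is H\"older's inequality. The other two pointwise bounds follow in the same way, with $Y=C[f]P\phi$ and $Y=C\rho^{2-n/p}\|f\|_p$.

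\emph{Step 2: The interface.} A nonnegative $z\in H^1_0(\W)$ that is harmonic in $\W\setminus\pa B$ is subharmonic in $\R^n\setminus\pa B$. It therefore satisfies $z\le P(z|_{\pa B})$. In particular, $\sI f\le Pg$ with $g=u_\W^f|_{\pa B}$. By \eqref{e:supout}, $\sI f\le C\rho^{2-n/p}\|f\|_p$.

For $\beta\in L^2(\pa B)$, define $y_\beta\in H^1_0(\W)$ by
\[
\int\na y_\beta\cdot\na\eta=\int_{\pa B}\beta\eta\qquad\text{for all }\eta\in H^1_0(\W),
\]
and let $S\beta=y_\beta|_{\pa B}$. The operator $S$ is symmetric and preserves positivity. For $\beta\ge0$ we have $y_\beta\le P(S\beta)$, so
\[
\int_{\pa B}g\beta=\int fy_\beta\le\int_{\pa B}(P^*f)\,S\beta=\int_{\pa B}S(P^*f)\,\beta.
\]
Hence $g\le S(P^*f)$.

Next, $-\Delta(w_U-w_B)=\chi_W+\frac1n\mathcal H^{n-1}|_{\pa B}$ in $U\supset\W$. By comparison, $y_1\le n(w_U-w_B)$, and so $S1\le n\psi$. This gives $g\le n\|P^*f\|_\infty\psi\le C[f]\psi$. It also gives $\|S\|_{\infty\to t}\le n\|\psi\|_t$, and by symmetry $\|S\|_{t'\to1}\le n\|\psi\|_t$. Interpolating, we get $\|S\|_{p^\#\to r}\le C\|\psi\|_t$. Now \eqref{e:g} follows from Lemma~\ref{l:P}.

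\emph{Step 3: Operator norms.} In every dimension, $\|\varphi\|_{2^\#}\le C\rho^{n/2}$. Let $n/2<p<n$ and $t=2^\#$, so that $1<r<\infty$. Lemma~\ref{l:P} and \eqref{e:g} give $\|\sA\|_{p\to q}\le C\rho^{n/2}$ for $q=rn'$, which is the exponent with $\gamma=n/2$. The uniform bound gives $\|\sA\|_{p\to\infty}\le C\rho^{2-n/p}$. So the desired estimate holds on the two segments $a=0$ and $\gamma=n/2$, with $1-\frac2n<b<1-\frac1n$. The convex hull of these segments and their reflections contains the stated region.
\end{proof}

\section{Proofs of the Main Theorems}\label{s:proofs}
We translate so that $x_\W=0$. When $\delta(\W)$ is bounded below, the upper bounds in Theorems~\ref{t:main} and~\ref{t:Hs} follow from \eqref{e:triv} and the identity $\int|\na u_D^f|^2=\int fu_D^f$. So we assume that $\delta=\delta(\W)$ is small. If $\delta(\W)=0$, we apply the argument with any small $\delta>0$ and let $\delta\to0$. The lower bounds are proven in section~\ref{s:ex}, and Corollary~\ref{c:quad} is the case $\theta=1/2$, $\sigma=0$ of Theorem~\ref{t:main}.

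\subsection{Proof of Theorem~\ref{t:main}}
Write $\mathsf D=R_\W-R_B$.

\emph{Step 1.} Let $\mathcal Q=\mathcal P\cap\{\gamma\le n/2\}$. By \eqref{e:split} and Propositions~\ref{p:E}, \ref{p:H}, and~\ref{p:IL}, we have $\|\mathsf D\|_{p\to q}\le C\rho^\gamma$ on $\mathcal Q$. Since $\theta=\gamma/n$ on $\mathcal Q$, this is \eqref{e:main} there.

\emph{Step 2.} Let $q=2^*$ if $n\ge3$, and let $2<q<\infty$ if $n=2$. Then
\begin{equation}\label{e:side}
\|\mathsf Df\|_q\le C\sqrt\delta\,[f].
\end{equation}
Indeed, for $\sE$ we use Proposition~\ref{p:E} with $p=n$, noting that $\rho^{1+n/q}\le C\sqrt\delta$. For $\sH$ we use Proposition~\ref{p:H}. For $\sI$ and $\sL$ we use $\|P\varphi\|_{L^q(U)}\le C\|\varphi\|_{q/n'}\le C\sqrt\delta$. This proves \eqref{e:main} for these $q$ and all $p>n$.

Now let $n\ge3$ and $\|f\|_n=1$. Put $\Lambda=\delta^{-1/2}$, $f_1=f\chi_{\{f\le\Lambda\}}$, and $f_2=f-f_1$. Splitting the integral in $[f_1]$ at $|x-y|=1/\Lambda$ and using H\"older's inequality gives $[f_1]\le C(\log\Lambda)^{1-1/n}$. Also $\|f_2\|_{n/2}\le1/\Lambda$. Applying \eqref{e:side} to $f_1$ and \eqref{e:triv} to $f_2$ proves \eqref{e:main} for $(p,q)=(n,2^*)$.

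\emph{Step 3.} Since $|U|\le2\om_n$, a bound at $(a,b)$ persists when $a$ or $b$ increases. Let $n\ge3$. By duality we may assume $a\le b$.
\begin{itemize}
\item If $a<1/2^*$, define $b_a\in(1-\frac2n,1-\frac1n)$ by $(n-2)\gamma=n^2a$. Admissible pairs with $b\le b_a$ lie in $\mathcal Q$. For $b>b_a$, the value of $\theta$ is the same as at $(a,b_a)$.
\item If $a=1/2^*$, admissible pairs with $b<1-\frac1n$ lie in $\mathcal Q$. Step 2 covers the others.
\item If $a>1/2^*$ and $\gamma\le n/2$, the pair lies in $\mathcal Q$. If $\gamma>n/2$, moving toward $(1/2^*,1/2^*)$ leads to a point of $\mathcal Q$ with $\gamma=n/2$.
\end{itemize}
If $n=2$, then $\mathcal Q=\{a,b>0,\ a+b\le1/2\}$. Step 2 gives the bound $C\sqrt\delta$ for $a>0$ and $b>1/2$. Duality and interpolation extend it to all $a,b>0$ with $a+b>1/2$. \qed

\subsection{Proof of Theorem~\ref{t:Hs}}
Fix $0<s<1/2$. We may assume that $p=n/(2-s)$ if $n\ge3$, and that $2/(2-s)<p<2$ if $n=2$. In either case $n/2<p<n$. Let $\|f\|_p=1$.

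\emph{Step 1.} For $\sA\in\{\sE,\sH\}$ we have $\|\na\sA f\|_2^2=\int f\sA f$. Therefore
\[
\|\sA f\|_{H^s}\le C\|\sA f\|_2^{1-s}\|\na\sA f\|_2^s\le C\|\sA\|_{p\to2}^{1-s}\,\|\sA\|_{p\to p'}^{s/2}.
\]
Let $n\ge3$. The pairs $(p,2)$ and $(p,p')$ have $\gamma=n/2+s$ and $\gamma=n-2+2s$. Both lie in $\mathcal P$ and in the range of Proposition~\ref{p:E}. So $\|\sA f\|_{H^s}\le C\rho^{n/2}=C\sqrt\delta$.

If $n=2$, the pair $(p,2)$ lies on the boundary of $\mathcal P$, so we replace $L^2$ by $L^q$ with $q$ slightly larger than $2$. This gives $\|\sA f\|_{H^s}\le C\rho^{3-s-2/p-\e}$ for any $\e>0$. Since $3-s-2/p>1$, this is again at most $C\sqrt\delta$.

\emph{Step 2.} Let $r=2(n-1)/(n-2s)$, and define $t$ by \eqref{e:g}. Then $t=2^\#$ if $n\ge3$, and $t<\infty$ if $n=2$. Proposition~\ref{p:IL} gives $\sI f\le Pg_1$ and $\sL f\le Pg_2$, with $\|g_i\|_r\le C\sqrt\delta$. By Lemma~\ref{l:P} with $\beta=2s$,
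\[
\int_U\bar d^{-2s}(Pg_i)^2\le C\delta.
\]
Lemma~\ref{l:frac}(1) applies to $\sI f$ and to $\chi_BPg_2$, so both have $H^s$ norm at most $C\sqrt\delta$. Finally, $(\sL+\sH)f=u_B^f-u_V^f$ is nonnegative and superharmonic in $B$, and it is at most $Pg_2+\sH f$. Lemma~\ref{l:frac}(2) and Step 1 give $\|(\sL+\sH)f\|_{H^s}\le C\sqrt\delta$. By \eqref{e:split}, the estimate follows.

\emph{Step 3: Necessity.} Example~\ref{x:ell} rules out $s\ge1/2$. For $s<1/2$ we have $H^s\subset L^{2n/(n-2s)}$, and Corollary~\ref{c:quad} gives the condition on $p$. \qed

\subsection{Proof of Theorem~\ref{t:eig}}
Let $u=u_{\W,k}$, $\lambda=\lambda_k(\W)$, and $\mu=\lambda_k(B)$. Let $Y=L^q\cap H^s$. The Payne-P\'olya-Weinberger inequality gives $\lambda\le(1+4/n)^{k-1}\lambda_1(\W)$, so $\|u\|_Y^2\le C(1+\delta(\W))$. Thus we may assume that $\delta$ is small depending on $k$.

By the min-max principle, $|1/\lambda-1/\mu|\le\|\mathsf D\|_{2\to2}$, which is small by Theorem~\ref{t:main}. The bound $\|u\|_\infty\le C\lambda^{n/4}$ (see \cite[Lemma 2.2]{BLNP}) and Theorems~\ref{t:main} and~\ref{t:Hs} then show that
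\[
z:=\mathsf Du=u/\lambda-R_Bu\qquad\text{satisfies}\qquad\|z\|_Y\le C\sqrt\delta.
\]
Let $\Pi$ be the orthogonal projection onto the $\mu$-eigenspace of $B$. The number $1/\lambda$ is at distance at least $c$ from the spectrum of $R_B$ with $1/\mu$ removed. So the spectral theorem gives $\|u-\Pi u\|_2\le C\sqrt\delta$, and then $|\lambda-\mu|\le C\sqrt\delta$. Put $\bar u=\Pi u/\|\Pi u\|_2$. Then
\[
u-\bar u=\lambda z+R_B(\lambda u-\mu\bar u),
\]
and the last term has $H^1$ norm at most $C\|\lambda u-\mu\bar u\|_2\le C\sqrt\delta$. \qed

\subsection{Sharpness of the Main Theorems: Examples}\label{s:ex}
In each example, $\nu$ is the dilation factor that makes $|\W|=\om_n$, and the lower bounds hold for every center $x$. In Examples~\ref{x:ell} and~\ref{x:hole} we test with $f=\chi_{\W\cup B(x)}$. There $w_\W\to w_B$ in $L^1$, so $\|w_\W-w_{B(x)}\|_1\ge c$ if $|x|>1/2$, and we may assume $|x|\le1/2$.

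\begin{example}[The exponent $1/2$ and the condition $s<1/2$]\label{x:ell}
Let $\W_\e$ be the ellipsoid with semiaxes $e^\e,e^{-\e},1,\dots,1$. Composing $u_{B,1}$ with a linear map shows that $\delta(\W_\e)\le C\e^2$. On $\W_\e\cap B(x)$,
\[
(w_{\W_\e}-w_{B(x)})(y)=\frac\e n(y_1^2-y_2^2)-\frac{x\cdot y}n+\frac{|x|^2}{2n}+O(\e^2).
\]
The $L^1(B_{1/4})$ norm of this polynomial is at least $c(\e+|x|)$. Hence $\|R_{\W_\e}-R_{B(x)}\|_{p\to q}\ge c\e$.

Suppose that $\|w_{\W_\e}-w_{B(x_\e)}\|_{H^{1/2}}\le C\e$ for some centers $x_\e$. Then $x_\e/\e\to\ell\in\R^n$ along a subsequence. By Fatou's lemma, $(y_1^2-y_2^2-\ell\cdot y)\chi_B\in H^{1/2}$. This is impossible, because the function jumps across $\pa B$.
\end{example}

\begin{example}[The exponent $\gamma/n$ and the logarithm for $n\ge3$]\label{x:bump}
Let $\W=\nu(B\cup B_r(e_1)\cup B_r(-e_1))$. Then $\nu=1-O(r^n)$ and $\delta(\W)\le Cr^n$. By symmetry we may assume $x_1\le0$. Then $B(x)$ does not meet the ball $Q=B_{r/8}((1+r/2)e_1)\subset\W$. For $f=\chi_Q$ we have $u_{B(x)}^f=0$ and $u_\W^f\ge w_Q$, so
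\[
\|R_\W-R_{B(x)}\|_{p\to q}\ge cr^\gamma.
\]
In particular, there is no stability when $\gamma\le0$.

For $n\ge3$, take instead $f(y)=|y-e_1|^{-1}$ on the truncated cone
\[
\{4r<|y-e_1|<1/2,\ 1-y_1>|y-e_1|/2\},
\]
and $f=0$ elsewhere. Then $\|f\|_n\le C\log^{1/n}(1/r)$. The Green function of $\nu B$ with pole $(1-r/2)e_1$ is at least $cr|y-e_1|^{1-n}$ on the cone, so $u_\W^f\ge cr\log(1/r)$ at that pole. Harnack's inequality in $\nu B_r(e_1)$ gives the same bound on $Q$. Thus
\[
\|R_\W-R_{B(x)}\|_{n\to2^*}\ge cr^{n/2}\log^{1-1/n}(1/r).
\]
The other pair with $\sigma=1-1/n$ is dual to this one.
\end{example}

\begin{example}[The exponents $2^*/2q$ and $2^*/2p'$]\label{x:hole}
Let $\W=\nu(B\setminus\overline{B_r})$. Cutting off $u_{B,1}$ near the origin gives $\delta(\W)\le Cr^{n-2}$ if $n\ge3$, and $\delta(\W)\le C/\log(1/r)$ if $n=2$. On $B_r$ we have $w_\W=0$ and $w_{B(x)}\ge c$. So the operator norm is at least $cr^{n/q}$, and by duality at least $cr^{n/p'}$. In particular, there is no stability when $q=\infty$ or $p=1$.
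\end{example}

\begin{example}[The logarithm for $n=2$]\label{x:log}
For small $r>0$, let $L=\log(1/r)$ and
\[
\Phi(z)=z-\frac rL\,z\log\big(1-(1-r)z^2\big)=z+\frac rL\sum_{j\ge1}\frac{(1-r)^j}j\,z^{2j+1}.
\]
On $\overline B$ we have $|\Phi'-1|\le C/L$, so $\Phi$ is injective. The area formula for power series gives $\pi\le|\Phi(B)|\le\pi+Cr^2/L$. Since $|\Phi'|^2$ is subharmonic and $\Phi'(0)=1$, testing with $u_{B,1}\circ\Phi^{-1}$ gives $\lambda_1(\Phi(B))\le\lambda_1(B)$. Hence $\W=\nu\Phi(B)$ has $\delta(\W)\le Cr^2/L$.

As $\Phi(\pm1)=\pm(1+r)$, the set $\W$ contains a disk of radius $r/10$ in each of the half-planes $\{\pm y_1>1\}$. As in Example~\ref{x:bump}, the operator norm is at least $cr^\gamma$. With $t=Cr^2/L$, this is at least $c\,(t\log(1/t))^{\gamma/2}$.
\end{example}

Together, these examples give all the lower bounds in Theorem~\ref{t:main}.

\section{The Energy Estimate}\label{s:energy}
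It remains to prove Theorem~\ref{t:energy}. We use only \eqref{e:stand} and the facts of section~\ref{s:prelim}. The first step is a truncation argument, similar to the one in \cite[Section 5]{BDV}.

\begin{lemma}\label{l:trunc}
We have $|\W\setminus B_K|\le C\delta$ and $T(B)-T(\W\cap B_K)\le C\delta$.
\end{lemma}
\begin{proof}
Let $w=w_\W$ and $m_j=|\W\setminus B_j|$. For $|x|\ge2$ and $r\le1$, \eqref{e:mv} and \eqref{e:stand} give $w(x)\le Cr^{-n}\sqrt\delta+Cr^2$. Optimizing in $r$, we get $w\le C\delta^{1/(n+2)}$ outside $B_2$.

For $j\ge2$, let $\eta=\min\{1,(j+1-|x|)_+\}$. The equation for $w$ gives $\int|\na(\eta w)|^2=\int\eta^2w+\int w^2|\na\eta|^2$. Using $\eta w$ as a competitor, we find
\begin{equation}\label{e:cut}
T(\W\cap B_{j+1})\ge T(\W)-\int(1-\eta)^2w-\int w^2|\na\eta|^2\ge T(B)-C\delta-C\delta^{1/(n+2)}m_j.
\end{equation}
By the Saint-Venant inequality, the left-hand side is at most $T(B)-cm_{j+1}$. Hence
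\[
m_{j+1}\le C\delta+C\delta^{1/(n+2)}m_j.
\]
Starting from $m_2\le\om_n$, we obtain $m_{n+4}\le C\delta$ after $n+2$ steps. Now apply \eqref{e:cut} with $j=n+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:energy}]
For an open bounded set $D$, define
\[
J(D)=\int_D|\na\bar w|^2-T(D).
\]
Note that $J(B)=0$.

\emph{Step 1: $J(\W)\le C\delta$.} Let $\tilde\W$ be the union of $\W\cap B_K$ and a ball of volume $|\W\setminus B_K|$ contained in $B_{K+1}\setminus\overline{B_K}$. Then $|\tilde\W|=\om_n$, $T(B)-T(\tilde\W)\le C\delta$, and $|\tilde\W\Delta B|\le C\sqrt\delta$. It follows that the barycenter $y$ of $\tilde\W$ satisfies $|y|\le C\sqrt\delta$, and that $\mathcal A(\tilde\W)\le C\sqrt\delta$. For small $\delta_0$, Theorem~\ref{t:BDV} applies and gives $\mathcal A(\tilde\W)\le C\delta$. Since $|\tilde\W|=|B(y)|$,
\[
\int_{\tilde\W}|x|^2-\int_B|x|^2=\om_n|y|^2+\int_{\tilde\W\Delta B(y)}\big|1-|x-y|^2\big|\le C\delta.
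\]
Now $|\na\bar w|^2=|x|^2/n^2$ on $B_K$, and $T(B)=n^{-2}\int_B|x|^2$. The claim follows from Lemma~\ref{l:trunc} and \eqref{e:stand}.

\emph{Step 2: Conclusion.} Using $\max\{w_\W,w_B\}$ and $\min\{w_\W,w_B\}$ as competitors gives $T(\W\cup B)+T(\W\cap B)\ge T(\W)+T(B)$. Therefore
\begin{equation}\label{e:sub}
J(\W\cup B)+J(\W\cap B)\le J(\W)+J(B)\le C\delta.
\end{equation}
Let $D$ be either of these two sets. Expanding the square and integrating by parts,
\[
\int_D|\na(w_D-\bar w)|^2=J(D)+2\int w_D\,(1+\Delta\bar w)=J(D)+O(\delta).
\]
Here we used that $w_D\le C$, that $1+\Delta\bar w$ vanishes on $B_K$, and that $|D\setminus B_K|\le C\delta$. In particular, both terms on the left of \eqref{e:sub} are at least $-C\delta$, so both are $O(\delta)$. This proves the energy bound. Finally,
\[
|T(D)-T(B)|\le|J(D)|+C|D\Delta B|\le C\sqrt\delta.\qedhere
\]
\end{proof}

\end{document}
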